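\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\per}{\operatorname{perf}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\RHom}{\operatorname{\mathsf{R}Hom}}
\newcommand{\Lotimes}{\otimes^{\mathsf{L}}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\gldim}{\operatorname{gldim}}
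\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Auslander-Gorenstein replicated algebras]{A short proof of the Auslander-Gorenstein criterion for replicated algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G10, 16E10}
\keywords{Replicated algebra, dominant dimension, self-injective dimension, fractionally Calabi-Yau algebra}

\begin{abstract}
Chan, Iyama and Marczinzik proved that a Serre-formal algebra $A$ is twisted fractionally Calabi-Yau exactly when one of its replicated algebras $A^{(m)}$ is minimal Auslander-Gorenstein, and they found all such $m$ together with the resulting dimensions. They later removed the formality assumption. We give a short proof of both results. A dimension shift computes the extension groups from the simple $A^{(m)}$-modules to the regular module. These groups give closed formulae for the dominant and self-injective dimensions of $A^{(m)}$ for every Iwanaga-Gorenstein algebra $A$, and the criterion follows by equating the two.
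\end{abstract}

\maketitle

\section{Introduction}

This note gives a short way to decide when a replicated algebra $B$ is \emph{minimal Auslander-Gorenstein} \cite{IS}, that is, when
\[
\idim B_B=\idim{}_BB=\domdim B<\infty .
\]
We call the common value the \emph{dimension} of $B$. For a basic finite dimensional algebra $A$, the \emph{$m$-th replicated algebra} \cite{AssIwa} is the algebra of $(m+1)\times(m+1)$ matrices
\[
A^{(m)}=\begin{pmatrix}
A&&&\\
DA&A&&\\
&\ddots&\ddots&\\
&&DA&A
\end{pmatrix},
\]
in which the product of two entries from $DA$ is zero.

The question was studied by Chan, Iyama and Marczinzik in \cite{CIM1}. Let $A$ be Iwanaga-Gorenstein, and let $\nu$ be the Serre functor of its perfect derived category. They call $A$ \emph{Serre-formal} if every $\nu^k(A)$ is a direct sum of shifts of modules. Following \cite{HerIya}, $A$ is \emph{twisted fractionally Calabi-Yau} if $\nu^h(A)\cong A[s]$ for some integers $h>0$ and $s$. The pair $(h,s)$ with $h$ least is its \emph{twisted Calabi-Yau dimension}. We prove the following.

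\begin{theorem}\label{main}
For a ring-indecomposable Iwanaga-Gorenstein algebra $A$, the statements below are equivalent.
\begin{enumerate}
\item For every indecomposable projective $A$-module $P$, there is an $\ell>0$ such that $\nu^{-\ell}(P)$ is a shift of a projective module.
\item $A$ is twisted fractionally Calabi-Yau.
\item $A^{(m)}$ is minimal Auslander-Gorenstein for some $m\geq1$.
\item $A^{(m)}$ is minimal Auslander-Gorenstein for infinitely many $m\geq1$.
\end{enumerate}
Suppose that they hold, and that $A$ has twisted Calabi-Yau dimension $(h,s)$. Then the integers $m\ge1$ for which $A^{(m)}$ is minimal Auslander-Gorenstein are exactly those of the form $m=ht-1$ with $t\in\Z_{>0}$, and for these
\[
\idim A^{(m)}=(h+s)t-1=\domdim A^{(m)}.
\]
\end{theorem}

A Serre-formal algebra satisfying (1) is called \emph{periodically Serre-formal} in \cite[Section 5.1]{CIM1}. For Serre-formal $A$, Theorem \ref{main} is thus the main result \cite[Theorem 1.3]{CIM1}; see Remark \ref{rem-one} for a convention on dimension one. The same authors showed in \cite[Theorem 3.1]{CIM2} that formality is unnecessary, and we recover their statement as Corollary \ref{cor-criterion}.

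Everything is deduced from two formulae. For a complex $X$, write $\inf X$ and $\sup X$ for the lowest and the highest degree in which $X$ has non-zero cohomology.

\begin{theorem}\label{dims}
If $A$ is Iwanaga-Gorenstein and $m\geq1$, then $A^{(m)}$ is Iwanaga-Gorenstein and
\[
\domdim A^{(m)}=m+\inf\nu^{-m}(A),\qquad
\idim A^{(m)}=m+\sup\nu^{-m-1}(A).
\]
\end{theorem}

Both earlier proofs construct a resolution over $A^{(m)}$. In \cite{CIM1}, a minimal resolution is spliced together from pieces whose exactness depends on formality. In \cite{CIM2}, a resolution is obtained by totalising a double complex, and is then compared with the minimal one. That comparison cancels contractible summands for one implication and uses radical morphisms for the other. The Iwanaga-Gorenstein property is transferred by a criterion for triangular matrix rings.

We neither construct a resolution of $A^{(m)}$ nor make one minimal. The two dimensions depend only on which injectives occur in each degree of the minimal resolution, and the extension groups from the simple modules record this. These groups are computed by the dimension shift in Lemma \ref{lem-ext}. That one lemma gives both formulae, both implications, and the transfer of the Iwanaga-Gorenstein property.

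The ingredients have a history. The exact sequence \eqref{eq-ses} is standard, and it also underlies the constructions in \cite{CIM1,CIM2}. The principle that homological dimensions over a trivial extension are governed by derived tensor powers of the bimodule is due to Palm\'er and Roos \cite{PalRoo} and L\"ofwall \cite{Lof}. Minamoto and Yamaura \cite{MinYam} developed it in derived categories, and Lemma \ref{lem-ext} is an elementary instance of it. For (1)$\Rightarrow$(2) we use the argument of Herschend and Iyama \cite[Section 4.1]{HerIya}, as does \cite{CIM1}.

Section \ref{sec-prelim} recalls standard facts on minimal injective resolutions, and Section \ref{sec-repl} contains the dimension shift. Theorems \ref{main} and \ref{dims} are proved in Subsection \ref{subsec-dims}. The rest of the note is not needed for them. It derives the other theorems from the introduction of \cite{CIM1}, which concern higher hereditary algebras (Subsection \ref{subsec-hered}) and SGC extensions (Section \ref{sec-SGC}).

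\section{Preliminaries}\label{sec-prelim}

We work over an arbitrary field $K$ and put $D=\Hom_K(-,K)$. As in \cite{CIM1}, $A$ is a non-zero basic finite dimensional $K$-algebra, and modules are finitely generated right modules. We put $S:=A/\rad A$. For complexes $X$ and $Y$, we write $\Ext^i_A(X,Y)$ for the morphisms $X\to Y[i]$ in the derived category.

Every bounded complex $X$ has a \emph{minimal injective resolution} $J$. This is a bounded below complex of injective modules, quasi-isomorphic to $X$, whose differentials vanish on socles. Equivalently, the differentials lie in the radical of the category $\inj A$. Hence
\begin{equation}\label{eq-bass}
\Ext_A^i(T,X)\cong\Hom_A(T,J^i)\quad\text{for every semisimple module }T.
\end{equation}
For $X=A$, the \emph{self-injective dimension} $\idim A$ is the supremum of the $i$ with $J^i\neq0$. The \emph{dominant dimension} $\domdim A$ is the infimum of the $i$ for which $J^i$ is not projective.

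An algebra $A$ is \emph{Iwanaga-Gorenstein} if $\idim A$ and $\idim A^{\op}$ are finite. The two numbers then agree \cite{Zak}. For any $A$, the functor $\nu:=-\Lotimes_ADA$ has the right adjoint $\nu^{-1}:=\RHom_A(DA,-)$ on the derived category of all modules. If $A$ is Iwanaga-Gorenstein, then the perfect complexes are, up to quasi-isomorphism, the bounded complexes of injective modules, and $\nu$ and $\nu^{-1}$ restrict to mutually inverse auto-equivalences of their category $\per A$ \cite{Hap}.

\begin{lemma}\label{lem-ends}
Let $A$ be Iwanaga-Gorenstein and $0\neq X\in\per A$. Let $a$ and $b$ be the degrees of the first and the last non-zero term of the minimal injective resolution $J$ of $X$. Then
\[
a=\inf X\quad\text{and}\quad b=\sup\nu^{-1}(X)\geq\sup X .
\]
\end{lemma}

\begin{proof}
The socle of $J^a$ is contained in $H^a(J)$, so $a=\inf X$. Clearly $b\geq\sup X$. Since $\Hom_A(DA,-):\inj A\to\proj A$ is an equivalence, $\nu^{-1}(X)=\Hom_A(DA,J)$ is a complex of projective modules with radical differentials, and its last non-zero term is in degree $b$. Its cohomology in that degree is non-zero by Nakayama's lemma.
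\end{proof}

\section{Replicated algebras}\label{sec-repl}

Put $B:=A^{(m)}$, and let $f_0,\dots,f_m$ be the diagonal idempotents, so that $f_kBf_k=A$ and $f_kBf_{k-1}=DA$. Taking the $k$-th diagonal entry is a surjective algebra homomorphism $B\to A$. It turns an $A$-module or complex $X$ into a $B$-module or complex, denoted by $[X]_k$. The simple $B$-modules are the $[T]_k$ with $T$ a simple $A$-module.

The rows of $B$ are $A$-$B$-bimodules. The top row is $f_0B=[A]_0$, and the others fit into exact sequences of bimodules
\begin{equation}\label{eq-ses}
0\to[DA]_{k-1}\to f_kB\to[A]_k\to0\qquad(1\leq k\leq m).
\end{equation}
For $1\le k\le m$, multiplication $f_kB\times Bf_{k-1}\to DA$ followed by evaluation at $1$ is a perfect pairing. Thus $f_kB\cong D(Bf_{k-1})$, which is the injective envelope of $[S]_{k-1}$.

Suppose that $m\geq1$. By the above, $B$ is the direct sum of $[A]_0$ and the injective envelopes of $[S]_0,\dots,[S]_{m-1}$. In particular, no $[T]_m$ occurs in the socle of $B$. So the injective envelope of a simple module $[T]_k$ is projective if and only if $k<m$. Applying \eqref{eq-bass} to the $B$-module $[A]_0$ gives
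\begin{equation}\label{eq-read}
\begin{aligned}
\domdim B&=\inf\{\,i\mid\Ext_B^i([S]_m,[A]_0)\neq0\,\},\\
\idim B&=\sup\{\,i\mid\Ext_B^i([S]_k,[A]_0)\neq0\text{ for some }0\leq k\leq m\,\}.
\end{aligned}
\end{equation}
The next lemma computes these groups for any algebra $A$.

\begin{lemma}\label{lem-ext}
For a bounded above complex $X$ of $A$-modules, $0\leq k\leq m$ and $i\in\Z$, we have
\[
\Ext_B^i([X]_k,[A]_0)\cong\Ext_A^{i-k}(\nu^k(X),A).
\]
\end{lemma}

\begin{proof}
We may assume that the terms of $X$ are projective. Then $Q:=X\otimes_Af_kB$ is a bounded above complex of projective $B$-modules, and
\[
\Hom_B(Q,[A]_0)\cong\Hom_A(X,[A]_0f_k)
\]
as complexes. For $k=0$ we have $Q=[X]_0$ and $[A]_0f_0=A$, so this is the assertion. For $k\geq1$ we have $[A]_0f_k=0$, so all $\Ext^i_B(Q,[A]_0)$ vanish. Applying $X\otimes_A-$ to \eqref{eq-ses} gives an exact sequence of complexes
\[
0\to[\nu(X)]_{k-1}\to Q\to[X]_k\to0 .
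\]
Hence $\Ext_B^i([X]_k,[A]_0)\cong\Ext_B^{i-1}([\nu(X)]_{k-1},[A]_0)$, and we conclude by induction on $k$.
\end{proof}

Reflecting matrices in the anti-diagonal gives an isomorphism
\begin{equation}\label{eq-op}
(A^{(m)})^{\op}\cong(A^{\op})^{(m)},
\end{equation}
so it is enough to treat right modules.

\section{Iwanaga-Gorenstein base algebra}\label{sec-IG}

\subsection{Homological dimensions}\label{subsec-dims}

We keep the notation $B=A^{(m)}$, with $m\ge1$.

\begin{proof}[Proof of Theorem \ref{dims}]
Let $J_k$ be the minimal injective resolution of $\nu^{-k}(A)$, with first and last non-zero terms in degrees $a_k$ and $b_k$. Lemma \ref{lem-ext}, adjunction and \eqref{eq-bass} give
\[
\Ext_B^i([S]_k,[A]_0)\cong\Ext_A^{i-k}(S,\nu^{-k}(A))\cong\Hom_A(S,J_k^{i-k}),
\]
which is non-zero exactly when $J_k^{i-k}\neq0$. By Lemma \ref{lem-ends}, we have $a_k=\inf\nu^{-k}(A)$ and $b_k=\sup\nu^{-k-1}(A)$, and also $b_0\leq b_1\leq\cdots$. Therefore \eqref{eq-read} becomes
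\begin{equation}\label{eq-ab}
\domdim B=m+a_m,\qquad\idim B=\max_{0\leq k\leq m}(k+b_k)=m+b_m .
\end{equation}
These are the required formulae. By \eqref{eq-op}, $\idim B^{\op}$ is finite as well.
\end{proof}

\begin{corollary}\label{cor-criterion}
Let $A$ be any basic algebra, $m\geq1$ and $n\in\Z$. Then $A^{(m)}$ is minimal Auslander-Gorenstein of dimension $m+n$ if and only if $A$ is Iwanaga-Gorenstein and $\nu^{m+1}(A)\cong A[n]$.
\end{corollary}

\begin{proof}
The case $k=0$ of Lemma \ref{lem-ext} gives $\idim A\leq\idim B$, and likewise for the opposite algebras. So both conditions imply that $A$ is Iwanaga-Gorenstein, and we may assume this.

By \eqref{eq-ab}, the first condition says that $a_m=n=b_m$, that is, $\nu^{-m}(A)\cong I[-n]$ for an injective module $I$. Since $\nu$ is an auto-equivalence, such an $I$ has as many non-isomorphic indecomposable summands as $A$, each occurring once. Thus $I$ can only be $DA=\nu(A)$. Finally, $\nu^{-m}(A)\cong\nu(A)[-n]$ is equivalent to $\nu^{m+1}(A)\cong A[n]$.
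\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The integers $k$ for which $\nu^k(A)$ is a shift of $A$ form a subgroup $H$ of $\Z$, and (2) says that $H\neq0$. By Corollary \ref{cor-criterion}, $A^{(m)}$ is minimal Auslander-Gorenstein exactly when $m+1\in H$. Hence (2), (3) and (4) are equivalent. When they hold, we have $H=h\Z$ and $\nu^{ht}(A)\cong A[st]$. So the relevant $m$ are those of the form $ht-1$, and the dimension is $m+st=(h+s)t-1$.

Clearly (2) implies (1), with $\ell=h$. Assume (1). The functor $\nu^{-1}$ permutes the indecomposable objects of $\per A$, taken up to isomorphism and shift. By repeated use of (1), the successive images of an indecomposable projective module return infinitely often to the finite set of indecomposable projectives. Its orbit is therefore finite. Taking a common period $k>0$, we obtain integers $n_P$ with $\nu^k(P)\cong P[n_P]$ for all indecomposable projective modules $P$. Then
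\[
\Hom_A(P,P')\cong\Ext_A^{\,n_{P'}-n_P}(P,P'),
\]
so $n_P=n_{P'}$ whenever $\Hom_A(P,P')\neq0$. As $A$ is ring-indecomposable, all the $n_P$ are equal, and (2) follows.
\end{proof}

\begin{remark}\label{rem-one}
In \cite{CIM1}, a minimal Auslander-Gorenstein algebra is required to have dimension at least two, whereas we allow dimension one. This affects a single case. By \eqref{eq-ab} we have $\idim A^{(m)}\geq m+b_0=m+\idim A$, so dimension one occurs only if $m=1$ and $A$ is self-injective. It does occur then, since $(h,s)=(1,0)$. Under the stricter convention, this case has to be removed from the list $m=ht-1$, and nothing else in Theorem \ref{main} changes.
\end{remark}

\subsection{Serre-formal and higher hereditary algebras}\label{subsec-hered}

Let $A$ be Serre-formal, with indecomposable projective modules $P_x$ and indecomposable injective modules $I_x$. The objects $\nu^{-k}(P_x)$ and $\nu^k(I_x)$ are indecomposable, so they lie in $(\mod A)[s_x^-(k)]$ and $(\mod A)[s_x^+(k)]$ respectively, for some integers $s_x^{\pm}(k)$. Theorem \ref{dims} now specialises to \cite[Theorem 5.13]{CIM1}:
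\begin{align*}
\domdim A^{(m)}&=m-\max_xs_x^-(m)=m+\min_xs_x^+(m),\\
\idim A^{(m)}&=m-\min_xs_x^-(m+1)=m+\max_xs_x^+(m+1).
\end{align*}
For the expressions on the right, apply Theorem \ref{dims} to $A^{\op}$. Here one uses that $\nu_{A^{\op}}^{-k}(DI_x)\cong D\nu^k(I_x)$, and that the dominant dimension is left-right symmetric \cite{Ta}.

Now suppose that $\gldim A\leq d$, where $d\ge1$. Then $A$ is \emph{$d$-representation-infinite} if the cohomology of $\nu^{-k}(A)$ is concentrated in degree $dk$ for all $k\geq0$. It is \emph{$d$-representation-finite} if, for every indecomposable projective module $P$, some $\nu^{-t}(P)[dt]$ with $t\geq0$ is an injective module. See \cite{HIO} for these notions. The following is \cite[Theorem 1.4]{CIM1}.

\begin{corollary}\label{cor-hered}
Let $A$ be ring-indecomposable. In the $d$-representation-infinite case,
\[
\gldim A^{(m)}=(d+1)m+d\quad\text{and}\quad\domdim A^{(m)}=(d+1)m
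\]
for all $m\geq1$. In the $d$-representation-finite case, these two dimensions coincide for infinitely many $m$.
\end{corollary}

\begin{proof}
Tensoring with \eqref{eq-ses} shows, by induction on $k$, that $[X]_k$ is perfect whenever $X$ is. As $\gldim A<\infty$, every simple $A^{(m)}$-module has finite projective dimension. Hence $\gldim A^{(m)}$ is finite, and so it equals $\idim A^{(m)}$. The first claim is now Theorem \ref{dims}. In the second case, $\nu^{-t-1}(P)$ is a shift of a projective module, so Theorem \ref{main} applies.
\end{proof}

\section{SGC extension algebras}\label{sec-SGC}

The \emph{SGC extensions} of $A$, which go back to Yamagata \cite{Yam}, are defined by $A^{[0]}=A$ and $A^{[m+1]}=\End_{A^{[m]}}(A^{[m]}\oplus DA^{[m]})$. We consider them up to Morita equivalence, which the construction respects. For completeness we deduce \cite[Theorems 1.1 and 1.2]{CIM1}. The arguments are condensed versions of those in \cite[Section 6]{CIM1}.

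\begin{proposition}\label{prop-SGC}
If $\Hom_A(DA,A)=0$, then $A^{[m]}$ and $A^{(m)}$ are Morita equivalent for all $m\geq0$.
\end{proposition}

\begin{proof}
Put $B=A^{(m)}$ and $M=D(Bf_m)=[DA]_m$. By Section \ref{sec-repl}, we have $\add(B\oplus DB)=\add(B\oplus M)$. Moreover $\Hom_B(M,B)=0$. This is the hypothesis when $m=0$, and for $m\geq1$ it holds because no $[T]_m$ occurs in the socle of $B$. Therefore
\[
\End_B(B\oplus M)\cong\begin{pmatrix}B&0\\M&A\end{pmatrix}=A^{(m+1)},
\]
and the claim follows by induction.
\end{proof}

\begin{corollary}
Let $A$ be hereditary, ring-indecomposable and non-simple. If $A$ has infinite representation type, then $\gldim A^{[m]}=2m+1$ and $\domdim A^{[m]}=2m$ for all $m\geq1$. Otherwise, these two dimensions coincide for infinitely many $m$.
\end{corollary}

\begin{proof}
We have $\nu^{-1}(M)[1]\cong\tau^{-1}M$ for every indecomposable non-injective module $M$. If $A$ is representation-finite, then every indecomposable projective module has an injective module in its $\tau^{-1}$-orbit, and otherwise none has \cite[Chapter VIII]{ARS}. So $A$ is $1$-representation-finite or $1$-representation-infinite accordingly. When $\Hom_A(DA,A)=0$, the claim follows from Proposition \ref{prop-SGC} and Corollary \ref{cor-hered}.

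Suppose that $\Hom_A(DA,A)\neq0$. The image of a non-zero map $DA\to A$ is projective-injective; let $P$ be an indecomposable summand of it. Each non-zero submodule of $P$ is projective with simple socle, and so has simple top. Thus $P$ is uniserial, say with submodules $0=P_0\subset P_1\subset\dots\subset P_n=P$. The simple module $P_i/P_{i-1}$ has projective cover $P_i$ and injective envelope $P/P_{i-1}$. Since $A$ is ring-indecomposable, it has no other simple modules. Non-zero maps between the $P_i$ are injective and extend to $P$. It follows that $A\cong\End_A(\bigoplus_iP_i)$ is the algebra of lower triangular $n\times n$ matrices over the division algebra $F=\End_A(P)$. In particular, $A$ is representation-finite and $n\geq2$.

For $r\geq n$, let $N_r$ be the algebra of lower triangular $r\times r$ matrices over $F$, modulo the $n$-th power of its radical. It has finite global dimension, and $A=N_n$. Its indecomposable modules are the rows $M(a,b)$ supported on an interval $\{a,\dots,b\}\subset\{1,\dots,r\}$ with at most $n$ elements. There is a non-zero map $M(a,b)\to M(c,d)$ exactly when $a\leq c\leq b\leq d$. The maps are then given by multiplication with elements of $F$ on the common support.

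The indecomposable modules which are projective or injective are
\[
L_j=M(\max(1,j-n+1),\min(j,r))\qquad(1\leq j\leq r+n-1).
\]
We have $\Hom(L_i,L_j)=F$ if $0\leq j-i<n$, and $\Hom(L_i,L_j)=0$ otherwise. Hence $\End(\bigoplus_jL_j)\cong N_{r+n-1}$, and $A^{[m]}$ is Morita equivalent to $N_r$ with $r=n+m(n-1)$.

Let $n$ divide $m$, so that $r=nt$ for an integer $t$. The indecomposable projective non-injective modules are the $M(1,b)$ with $b<n$. The successive cosyzygies of $M(1,b)$ are
\[
M(b+1,n),\ \ M(n+1,n+b),\ \ M(n+b+1,2n),\ \ \dots,\ \ M(r-n+b+1,r).
\]
The last one is the $(2t-1)$-st, and it is injective but not projective. All earlier injective envelopes have length $n$, so they are projective. Thus $\domdim N_r=2t-1=\idim N_r=\gldim N_r$.
\end{proof}

\end{document}
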